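\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Az}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\maxspec}{Maxspec}

\begin{document}

\title[Paz's conjecture for noetherian algebras]
{Paz's conjecture for noetherian algebras and the equations of Azumaya loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

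\begin{abstract}
Paz conjectured that, if a set of matrices generates $M_n(\KK)$, then its words of length at most $2n-2$ span $M_n(\KK)$. We prove this for the irreducible representations of large dimension of every finitely presented algebra which is noetherian or has finite Gelfand--Kirillov dimension, with respect to any finite generating set. If the defining relations have degree at most $r$, then $n>(r-1)^2/4$ is large enough, and for $r\le 12$ the bound holds in all dimensions. As an application, for the usual families of PI quantum algebras, the complement of the Azumaya locus of an algebra of PI degree $n$ is cut out by the discriminants of words of length at most $2n-2$. The quantized Weyl algebras show that this is optimal. The conjecture for arbitrary sets of matrices remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}\label{setting}
Let $\KK$ be an algebraically closed field of any characteristic, and let
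\[
R=\KK\langle x_1,\dots,x_m\rangle/I .
\]
If $V$ is an irreducible $R$-module of finite dimension $n$, then $R$ maps onto $\End_\KK(V)$. The \emph{length} $\ell(V)$ is the least integer $\ell$ such that the words of length at most $\ell$ in the $x_\alpha$, including the empty word, span $\End_\KK(V)$.

This number controls how much of $R$ has to be examined in order to detect irreducibility. For a prime algebra of PI degree $n$ which is finite over its center and closed under traces, Brown and Yakimov \cite{BY} showed that the determinants $\det[\tr(y_iy_j)]$, with $y_1,\dots,y_{n^2}\in R$, cut out the complement of the Azumaya locus. To turn this into a short list of equations one needs to know how long the words $y_i$ have to be, that is, one needs a bound on $\ell(V)$.

Paz \cite{Paz} conjectured in 1984 that always
\begin{equation}\label{paz}
\ell(V)\le 2n-2 .
\end{equation}
Our aim is to prove \eqref{paz}, with its exact constants, under the finiteness conditions that are customary in representation theory.

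\subsection{Results}
Let $\delta_R(d)$ be the largest Gelfand--Kirillov dimension of a prime factor algebra of $R$ of PI degree $d$, or $0$ if there is none. Geometrically, this is the number of parameters on which the $d$-dimensional irreducible representations of $R$ depend. We use the hypothesis
\[
\textbf{(H)}\qquad R\text{ \emph{is left or right noetherian, or} }\ \lim_{d\to\infty}\delta_R(d)/d=0 .
\]
The second alternative holds whenever $R$ has finite Gelfand--Kirillov dimension.

\begin{mainthm}
Let $R=\KK\langle x_1,\dots,x_m\rangle/I$ satisfy \emph{(H)}, where $I$ is generated by elements of degree at most $r$, and $r\ge2$. Let $V$ be an irreducible $R$-module of finite dimension $n$.

\emph{(a)} We have
\[
\fl{\frac{(\ell(V)+2)^2}{4}}\ \le\ n^2+\fl{\frac{(r-1)^2}{4}} .
\]

\emph{(b)} If $n>\fl{(r-1)^2/4}$, then $\ell(V)\le 2n-2$. In every case $\ell(V)\le 2n+r-3$.

\emph{(c)} If $r\le12$, then $\ell(V)\le 2n-2$ for every $n$.
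\end{mainthm}

The bounds depend on $R$ only through $r$. They are therefore uniform in families, for example over all roots of unity or over all characteristics. In particular, part (c) covers Sklyanin algebras, symplectic reflection algebras, affine Hecke algebras and quantum groups with their standard generators; see \S\ref{examples}.

The theorem can also be read as a statement about arbitrary sets of matrices.

\begin{corollary}\label{counter}
Suppose that a finite set of generators of $M_n(\KK)$ violates \eqref{paz}. Then the algebra defined by all its relations of degree at most $2\sqrt n$ is neither left nor right noetherian, and has infinite Gelfand--Kirillov dimension.
\end{corollary}

We do not exclude such sets, so Paz's conjecture in full generality is not proved here. The one point at which (H) is needed is identified in \S\ref{supp}.

Sect.~\ref{basic} contains the definitions, and Sect.~\ref{proof} the proof of the Main Theorem. Sect.~\ref{disc} gives the application to discriminant ideals. Sect.~\ref{weyl} shows that the bounds are attained by quantized Weyl algebras.

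\subsection{Proof of part (a) of the Main Theorem}
We outline the argument. Put $A=\End_\KK(V)$ and $\ell=\ell(V)$. Right multiplication by a linear combination of $1,x_1,\dots,x_m$ with generic $q\times q$ matrix coefficients is an invertible operator which raises word length by at most one. We record the amounts by which it falls short of doing so as a multiset of intervals in $[0,\ell]$, called \emph{bars}. Their total length is exactly $n^2$.

A counting argument shows that the total length is at least $\fl{(\ell+2)^2/4}$, unless the bars leave a wide \emph{gap}. A gap produces a family of representations of the free algebra, parametrized by the matrix coefficients. If the gap is wide enough, the relations of $R$ hold in this family, and (H) then forces its composition factors to have dimension less than $n$. On the other hand, $V$ would occur as a composition factor along a certain hypersurface of parameters if the family were defined there. So the family has a pole along this hypersurface, once for each unit of width of the gap. A comparison of degrees converts each pole into $n$ units of bar length, and this makes up the missing amount.

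\subsection{Historical remark}\label{history}
Paz \cite{Paz} proved a quadratic bound for the length. This was lowered to $O(n^{3/2})$ by Pappacena \cite{Pap} and to $O(n\log n)$ by Shitov \cite{Sh}. Recently Vorotnikov, Glebskii, Shipova and Afanasev \cite[Theorem 1.1]{VGSA} proved that every generating set of $M_n(\KK)$ has length at most $3n/\sqrt2-2$, and that \eqref{paz} holds for $n\le33$ and for odd $n\le 43$. For unrestricted $n$, the bound \eqref{paz} is known when some generator is nonderogatory \cite{GLMS}, and when the generators satisfy a Poincar\'e--Birkhoff--Witt condition \cite{CD}. The latter is the earlier result closest to ours in the form of its hypothesis.

Our proof builds on \cite{VGSA}. From that paper we take the numbers $\rho(i,s)$ and their interpretation as ranks, the behavior of minimizing pairs under left multiplication, the resulting action of the generators on a quotient, and the use of coefficient matrices of prime size. These ingredients are reproved below in the form that we need. We add three things. Proposition \ref{bounded} uses (H) to bound the composition factors of the quotient. The degree comparison in Proposition \ref{gap} charges the contribution of a gap to the bars that start after it opens, so that it can be added to the contribution of the other bars. Finally, the count in \S\ref{count} loses nothing, and this gives the exact constants.

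\subsection{Notation}\label{notation}
Until the end of Sect.~\ref{proof}, $R$, $r$, $V$ and $n$ are as in the Main Theorem, and $n\ge2$, the case $n=1$ being trivial. In particular $m\ge 2$. Write $F=\KK\langle x_1,\dots,x_m\rangle$ and $x_0=1$. Identify $V$ with the space of columns, so that $A=M_n(\KK)$, and let $W$ be the space of rows. The image of $x_\alpha$ in $A$ is again denoted by $x_\alpha$. Let $L_j\subseteq A$ be the span of the words of length at most $j$, with $L_{-1}=0$. Thus $L_iL_j=L_{i+j}$ for $i,j\ge0$, and $L_{\ell-1}\ne L_\ell=A$. The composition factors of a module over a field are always taken after extending scalars to an algebraic closure.

\section{Basic definitions}\label{basic}

\subsection{Matrix pencils and pairs}\label{pairs}
Let $\xi=(\xi_0,\dots,\xi_m)$ be a tuple of $q\times q$ matrices over a commutative $\KK$-algebra $\Lambda$. For a $\KK$-vector space $U$ put $U^q=U\otimes_\KK\Lambda^q$, where $\Lambda^q$ consists of rows. Define an operator $G=G_\xi$ on $A^q$, written on the right, by
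\[
(a\otimes v)G=\sum_{\alpha=0}^m ax_\alpha\otimes v\xi_\alpha .
\]
It commutes with left multiplication by $A$. The same formula defines $G$ on $W^q$. We call $\xi$ \emph{generic} if $\Lambda$ is a field and the entries of the $\xi_\alpha$ are algebraically independent over $\KK$. Then $G$ is invertible, since it specializes to the identity.

We use the noncommutative rank formula, which goes back to Fortin and Reutenauer \cite{FR}, in the following form \cite[Theorem 2.2]{VGSA}. Let $B_0,\dots,B_m\colon X\to Y$ be linear maps of finite dimensional $\KK$-vector spaces. Then, for all large $q$ and generic $\xi$,
\begin{equation}\label{ncrank}
\dim\ker\Big(\sum_\alpha B_\alpha\otimes\xi_\alpha\colon X^q\to Y^q\Big)
=q\max_{U\subseteq X}\Big(\dim U-\dim\sum_\alpha B_\alpha U\Big).
\end{equation}

\begin{definition}
A \emph{pair} $(U,Z)$ consists of subspaces of $A$ with $UL_1\subseteq Z$. Its \emph{width} is $\dim Z-\dim U$. For $i,s\ge-1$, it is an \emph{$(i,s)$-pair} if $L_i\subseteq Z$ and $U\subseteq L_s$. Let $\rho(i,s)$ be the least width of an $(i,s)$-pair. An $(i,s)$-pair of this width is called \emph{optimal}.
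\end{definition}

The componentwise sum and intersection of two pairs are pairs, and their widths have the same total as the original two. Hence there is a smallest optimal $(i,s)$-pair.

\begin{lemma}\label{rank}
For all large $q$, generic $\xi$, and all $i,s\ge -1$, the following hold.

\emph{(a)} $\dim\,(L_i^q+L_s^qG)/L_s^qG=q\rho(i,s)$.

\emph{(b)} If $(U,Z)$ is an optimal $(i,s)$-pair, then
\[
Z^q=L_i^q+U^qG\qquad\text{and}\qquad Z^q\cap L_s^qG=U^qG .
\]
\end{lemma}

\begin{proof}
There are only finitely many spaces $L_j$, so we may fix $i$ and $s$.

(a) Apply \eqref{ncrank} to the maps $L_s\to A/L_i$ given by right multiplication by the $x_\alpha$. The maximum equals $\dim L_i-\rho(i,s)$, and $G$ maps the kernel isomorphically onto $L_i^q\cap L_s^qG$.

(b) The space $Z^q/U^qG$ has dimension $q\rho(i,s)$. Its image in $A^q/L_s^qG$ contains the image of $L_i^q$, which has the same dimension by (a). So it maps isomorphically onto the image of $L_i^q$. This gives both equalities.
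\end{proof}

\subsection{Bars}\label{bars}
Let $q$ be large and $\xi$ generic. For $0\ne u\in A^q$ let $\deg u$ be the least $s$ with $u\in L_s^q$. Choose a basis $\mathcal B$ of $A^q$ which is adapted to both flags $(L_s^q)_s$ and $(L_i^qG^{-1})_i$, meaning that every member of either flag is spanned by a subset of $\mathcal B$. By Lemma \ref{rank}(a), exactly $q\rho(i,s)$ vectors $u\in\mathcal B$ satisfy $\deg uG\le i$ and $\deg u>s$. So the number with $\deg uG=i$ and $\deg u=s$ is $q\,b(i,s)$, where
\[
b(i,s)=\rho(i,s-1)-\rho(i-1,s-1)-\rho(i,s)+\rho(i-1,s).
\]
This is a nonnegative integer, independent of $q$, and it vanishes for $i>s+1$.

\begin{definition}
The \emph{bars} are the integer intervals $[i,s]$, $0\le i\le s\le \ell$, taken with multiplicities $b(i,s)$. The bar $[i,s]$ \emph{starts} at $i$, \emph{ends} at $s$, and has \emph{length} $s-i+1$. Let $\lambda_j$ be the greatest length of a bar starting at $j$, or $0$ if there is none.
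\end{definition}

The name is borrowed from the barcodes of persistence modules. For $i\le s+1$ we have
\begin{equation}\label{rhobars}
\rho(i,s)=\#\{\text{bars which start at or before $i$ and end after $s$}\}.
\end{equation}

\begin{lemma}\label{barprop}
\emph{(a)} The total length of the bars is $n^2$.

\emph{(b)} The interval $[0,\ell]$ is a bar.

\emph{(c)} $\lambda_0\ge\lambda_1\ge\lambda_2\ge\cdots$.
\end{lemma}

\begin{proof}
(a) The total length is $q^{-1}\sum_{u\in\mathcal B}(1+\deg u-\deg uG)$. Both $\mathcal B$ and $\mathcal BG$ are bases adapted to the flag $(L_s^q)_s$, so $\sum\deg u=\sum\deg uG$.

(b) A $(0,\ell-1)$-pair of width $0$ would be a right ideal of $A$ which contains $1$ and lies in $L_{\ell-1}$. Hence $\rho(0,\ell-1)\ge1$, and \eqref{rhobars} applies.

(c) For $t\ge0$, the inequality $\lambda_j\le t$ is equivalent to
\[
L_j^q\subseteq L_{j-1}^q+L_{j+t-1}^qG .
\]
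Multiplication on the left by $L_1$ gives $L_{j+1}^q\subseteq L_j^q+L_{j+t}^qG$, that is, $\lambda_{j+1}\le t$.
\end{proof}

\subsection{Steps and their representations}\label{steps}

\begin{definition}\label{step}
A \emph{step of width $h$} consists of two pairs $(U,Z)$ and $(U',Z')$ of width $h$, with $L_1U\subseteq U'$ and $L_1Z\subseteq Z'$, such that the determinant $\Delta_q(\xi)$ of
\[
G_\xi\colon (U'/U)^q\longrightarrow (Z'/Z)^q
\]
is a nonzero polynomial in $\xi$ for all large $q$.
\end{definition}

Given a step and a large $q$, let $\Omega_q\subseteq M_q^{m+1}$ be the nonempty open set on which $\Delta_q\ne0$ and $G$ is injective on $U^q$. The spaces
\[
N_\xi=Z^q/U^qG_\xi
\]
form a vector bundle of rank $hq$ on $\Omega_q$. By the snake lemma, the inclusions induce an isomorphism $N_\xi\cong (Z')^q/(U')^qG_\xi$. Left multiplication by $x_\alpha$ maps the first of these spaces to the second, and so makes $N_\xi$ an $F$-module. The construction commutes with base change, and $N_{\xi\oplus\xi'}=N_\xi\oplus N_{\xi'}$.

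We call the step an \emph{$R$-step} if $I$ annihilates $N_\xi$ for generic $\xi$ of every large size $q$. It then annihilates $N_\xi$ at every point of $\Omega_q$.

\subsection{Examples}\label{examples}
The following algebras are noetherian, so they satisfy (H).

(1) For the Sklyanin algebras in their degree one generators, $r=2$. The same is true for symplectic reflection algebras, generated by the group and a basis of the symplectic space, and for the multiparameter quantized Weyl algebras of \cite[Sect.~6]{BY}.

(2) For a semisimple Lie algebra $\mathfrak g$, the quantized enveloping algebra of $\mathfrak g$ in its Chevalley generators has $r\le5$. This includes the De Concini--Kac forms at roots of unity.

(3) An affine Hecke algebra in its Coxeter generators has $r\le6$, for any nonzero parameters.

(4) The group algebra of a polycyclic-by-finite group is finitely presented with respect to any finite generating set. Here $r$ depends on the group and on the generators.

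Part (c) of the Main Theorem applies to (1)--(3), and part (b) applies to (4).

\section{Proof of the main result}\label{proof}

\subsection{The determinant of the pencil}
Let $f_q(\xi)$ be the determinant of $G_\xi$ on $W^q$. Since $f_q(\xi_0,0,\dots,0)=\det(\xi_0)^n$, it has degree exactly $nq$ in the entries of $\xi_0$. The irreducibility in the next lemma is known from the theory of free loci \cite{HKV}, and the second assertion appears in \cite[\S4.3]{VGSA}. We give a proof that is valid in all characteristics.

\begin{lemma}\label{irred}
Let $q>n^2$. Then $f_q$ is irreducible. For $\xi$ in a dense open subset of $\VV(f_q)$, the $q$ components of every nonzero $\varphi\in W^q$ with $\varphi G_\xi=0$ span $W$.
\end{lemma}

\begin{proof}
Put $M=(m+1)q^2$. For $1\le a\le n$, let $Y_a$ be the variety of pairs $(\xi,[\varphi])$ with $\varphi G_\xi=0$, such that the components of $\varphi$ span a subspace $W'$ of dimension $a$. Such points $[\varphi]$ form a variety of dimension $a(n+q-a)-1$. For fixed $\varphi$, the equation imposes exactly $q\dim W'L_1$ independent linear conditions on $\xi$, because the $q$ components of $\varphi G_\xi$ involve disjoint sets of variables. If $a<n$, then $\dim W'L_1\ge a+1$ by the irreducibility of $W$, and so
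\[
\dim Y_a\le M-1+a(n-a)-q<M-1 .
\]
The variety $Y_n$ is a vector bundle over an open subset of a projective space, and is irreducible of dimension $M-1$.

Every component of $\VV(f_q)$ has dimension $M-1$. It follows that $\VV(f_q)$ is irreducible, and that at a general point of it the kernel of $G_\xi$ is a line, spanned by a vector $\varphi$ whose components span $W$. By transposition, the kernel on the other side is spanned by a vector $\psi\in V^q$ whose components span $V$. The adjugate of $G_\xi$ is then $c\,\psi\varphi$ with $c\ne0$. The derivative of $f_q$ with respect to the $(\beta,\gamma)$ entry of $\xi_0$ is $c\,\varphi_\beta\psi_\gamma$, which is nonzero for some $\beta,\gamma$. So $f_q$ is not a proper power, and it is irreducible.
\end{proof}

\subsection{Composition factors of an $R$-step}
Call a finite dimensional simple $R$-module over an algebraically closed extension of $\KK$ \emph{constant} if $R$ acts on it through a finite dimensional $\KK$-algebra. It is then obtained by extending scalars from a simple module over $\KK$. Otherwise call it \emph{moving}.

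If $T$ is moving, then some $z\in R$ acts on $T$ as a scalar which is transcendental over $\KK$. Indeed, the image of $R$ is a prime PI algebra whose center acts by scalars. If this center were $\KK$, the image would be finite dimensional by Posner's theorem \cite[\S13.6]{McR}.

The next lemma is a form of the familiar principle that links between prime ideals of a noetherian ring are scarce.

\begin{lemma}\label{ext}
Assume that $R$ is left noetherian. Let $\KK_1,\KK_2$ be algebraically closed subfields of an algebraically closed field $\KK'$, which contain $\KK$ and are algebraically independent over $\KK$. Let $T_1,T_2$ be finite dimensional simple $R$-modules over $\KK'$, defined over $\KK_1$ and $\KK_2$ respectively, with $T_2$ moving. Then every extension of $R\otimes\KK'$-modules $0\to T_1\to T\to T_2\to0$ splits.
\end{lemma}

\begin{proof}
Let $z\in R$ act on $T_2$ by $\theta\in\KK_2\setminus\KK$. Then $\theta$ is transcendental over $\KK_1$, so $z-\theta$ is invertible on $T_1$, and the extension splits over $\KK'[z]$. In this splitting it is described by a $\KK$-linear map $\partial\colon R\to\Hom_{\KK'}(T_2,T_1)$ with
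\[
\partial(ab)=a\,\partial(b)+\partial(a)\,b,\qquad \partial(z)=0 .
\]
Let $P$ be the annihilator of $T_2$ in $R$. The restriction of $\partial$ to $P$ is left $R$-linear. Since $P$ is a finitely generated left ideal and $R$ acts on $T_1$ by matrices over $\KK_1$, the $\KK_1$-span of $\partial(P)$ is finite dimensional. But $\partial(pz^k)=\theta^k\partial(p)$ for $p\in P$ and all $k$. Hence $\partial(P)=0$. For $a\in R$ we have $[z,a]\in P$, so $0=\partial([z,a])=(z-\theta)\partial(a)$. Thus $\partial=0$.
\end{proof}

\begin{proposition}\label{bounded}
Consider an $R$-step of width $h$. For all large primes $q$ and all $\xi\in\Omega_q(\KK)$, every composition factor of $N_\xi$ has dimension at most $h$.
\end{proposition}

\begin{proof}
All sizes considered below are large enough for $\Omega_q$ to be nonempty and for $N_\xi$ to be an $R$-module. Let $\beta_q$ be the largest dimension of a composition factor of $N_\xi$ for generic $\xi$ of size $q$.

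\emph{Step 1: specialization.} Let $J$ be the ideal of $R$ generated by the values of the standard polynomial of degree $2\beta_q$. By the Amitsur--Levitzki theorem, $J^{hq}$ annihilates the generic $N_\xi$, and hence every $N_\xi$. So $J$ annihilates all composition factors of all $N_\xi$, and these have dimension at most $\beta_q$. It therefore suffices to bound $\beta_q$. Applying the same remark to $\xi\oplus\dots\oplus\xi$ gives
\begin{equation}\label{mult}
\beta_q\le\beta_{jq}\qquad(j\ge1).
\end{equation}

\emph{Step 2: divisibility.} Let $\xi$ be generic. By Amitsur's theorem on generic matrices \cite[Chapter 3]{Row}, the $\xi_\alpha$ generate a division algebra $D$ of degree $q$ over its center $C$. The formula for $G$ makes sense on $A\otimes D$, and
\[
N_D=(Z\otimes D)/(U\otimes D)G
\]
is a left $D$-vector space of dimension $h$, with a commuting action of $R$ defined as in \S\ref{steps}. Extend scalars from $C$ to an algebraically closed field containing the entries of $\xi$. Then $D$ becomes the algebra of $q\times q$ matrices, and $N_D$ corresponds to $N_\xi$ under Morita equivalence.

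So a composition series of the $R\otimes D$-module $N_D$ gives a filtration of $N_\xi$. A simple factor $T$ of $D$-dimension $a\le h$ gives a layer of dimension $aq$. The image of $R\otimes C$ in $\End_C(T)$ is a simple algebra, since its radical and its central idempotents would define $R\otimes D$-submodules. Hence all composition factors of the layer have the same dimension $b$, and the same annihilator in $R$. We conclude that:
\begin{enumerate}
\item[(i)] $b$ divides $aq$, so that $\beta_q\le h$ whenever $q$ is a prime and $\beta_q<q$;
\item[(ii)] the total dimension of the constant factors of $N_\xi$ is $qc_q$ for an integer $c_q\ge0$.
\end{enumerate}
By (i), it remains to prove that the numbers $\beta_q$ are bounded.

\emph{Step 3: degeneration to a direct sum.} By (ii), we can fix $q$ with $c_q$ minimal. By \eqref{mult}, it is enough to bound $\beta_{jq}$ independently of $j$. Let $\xi^{(1)},\dots,\xi^{(j)}$ be tuples of size $q$, and let $\eta$ be a tuple of size $jq$ with zero diagonal blocks. Take all the remaining entries to be independent variables, and let $\KK'$ be an algebraic closure of the field that they generate. Then
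\[
\xi=\xi^{(1)}\oplus\dots\oplus\xi^{(j)}+t\eta
\]
is generic over $\KK'((t))$, and is a point of $\Omega_{jq}$ over $\KK'[[t]]$. Let $\OO$ be the valuation ring of a finite extension of $\KK'((t))$ over which a composition series of $N_\xi$ is defined. It is a complete discrete valuation ring with residue field $\KK'$.

The module $N_\xi$ over $\OO$ induces $R$-stable lattices in the composition factors. The reductions of these lattices are the layers of a filtration of $\bigoplus_aN_{\xi^{(a)}}$. A constant factor has constant reduction. The constant factors of $N_\xi$ have total dimension $jqc_{jq}\ge jqc_q$, so their reductions use up all the constant factors of the direct sum.

Now let $T$ be a composition factor of $N_\xi$, of dimension $d$. If it is constant, its reduction is simple, and $d\le hq$. Suppose that it is moving. Then its reduction consists of moving factors of the modules $N_{\xi^{(a)}}$. Those coming from $N_{\xi^{(a)}}$ are defined over the algebraic closure $\KK_a$ of the field generated by the entries of $\xi^{(a)}$, and on each of them some element of $R$ acts by a scalar in $\KK_a\setminus\KK$. In particular, moving factors with different indices $a$ are not isomorphic. Let $k$ be the number of indices $a$ that occur in the reduction of $T$. Then
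\begin{equation}\label{dk}
d\le khq .
\end{equation}

\emph{Step 4: use of \emph{(H)}.} The image of $R$ in $\End(T)$ is a prime affine algebra of PI degree $d$. Its Gelfand--Kirillov dimension is the transcendence degree of the field of fractions of its center \cite[\S13.10]{McR}. This field contains the coefficients of the characteristic polynomials on $T$ of all elements of $R$. These coefficients lie in $\OO$. The reduced polynomials have, between them, a root in $\KK_a\setminus\KK$ for each of the $k$ indices $a$. So there are $k$ coefficients whose residues are algebraically independent over $\KK$, and these coefficients are themselves algebraically independent. By \eqref{dk},
\[
\delta_R(d)\ge k\ge d/(hq).
\]
If $\delta_R(d)/d\to0$, this bounds $d$ independently of $j$.

Suppose instead that $R$ is left or right noetherian. We show that $k=1$, by a lattice argument of the kind used by Ribet \cite{Rib}. Let $\Gamma$ be the image of $R\otimes\OO$ in $\End(T)$. It is an $\OO$-order in a full matrix algebra. Let $\overline\Gamma$ be its reduction. The simple $\overline\Gamma$-modules are the composition factors of the reduction of $T$, because $\Gamma$ is a lattice in $T^{\oplus d}$. By Lemma \ref{ext}, there are no nonsplit extensions, in either direction, between factors with different indices. (If $R$ is right noetherian, apply the lemma to the dual modules over $R^{\mathrm{op}}$.) If $k>1$, then $\overline\Gamma$ therefore has a nontrivial central idempotent. Lift it to an idempotent $\epsilon\in\Gamma$. Nakayama's lemma gives $\epsilon\Gamma(1-\epsilon)=0$, which is impossible for an order in a matrix algebra. So $k=1$ and $d\le hq$.
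\end{proof}

\begin{corollary}\label{divides}
Consider an $R$-step of width $h<n$ with $1\in Z$ and $U\ne A$. Then $f_q$ divides $\Delta_q$ for all large primes $q$.
\end{corollary}

\begin{proof}
Take a prime $q>n^2$ for which Proposition \ref{bounded} holds, and suppose that $f_q\nmid\Delta_q$. By Lemma \ref{irred} there is a point $\xi\in\VV(f_q)$ with $\Delta_q(\xi)\ne0$ which lies in the open set described there.

Since $\Delta_q(\xi)\neq0$, the operator $G$ has the same kernel on $U^q$ and on $(U')^q$. As $L_1U\subseteq U'$, this kernel is a left $A$-submodule of $A^q=V\otimes W^q$. So it equals $V\otimes\Phi$, where $\Phi G=0$. If $0\ne\varphi\in\Phi$, then $U$ contains $V\otimes\varphi_\beta$ for every component $\varphi_\beta$, and Lemma \ref{irred} gives $U=A$. Hence $\Phi=0$ and $\xi\in\Omega_q(\KK)$.

The natural map $N_\xi\to A^q/A^qG$ is $F$-linear. Its target is a nonzero direct sum of copies of $V$, because $f_q(\xi)=0$. The map is nonzero, because the target is generated by $1\otimes\KK^q\subseteq Z^q$. So $V$ is a composition factor of $N_\xi$. Since $n>h$, this contradicts Proposition \ref{bounded}.
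\end{proof}

\subsection{Gaps}

\begin{definition}
A \emph{gap} is a triple of integers $0\le i<c\le s\le\ell$ such that no bar starting at or before $c$ ends at $s$, and no bar starting in $[i+1,c]$ ends after $s$.
\end{definition}

\begin{proposition}\label{gap}
Let $(i,c,s)$ be a gap with $c-i+1\ge r$ and $\rho(i,s)<n$. Then the bars which start after $i$ have total length at least $n(c-i)$.
\end{proposition}

\begin{proof}
Put $h=\rho(i,s)$. By \eqref{rhobars} and the definition of a gap,
\begin{equation}\label{rect}
\rho(j,s-1)=\rho(j,s)=h\qquad(i\le j\le c).
\end{equation}

\emph{Step 1: a chain of pairs.} For $i\le j\le c$, let $(U_j,Z_j)$ be the smallest optimal $(j,s)$-pair. By \eqref{rect}, these pairs increase with $j$ and are all optimal $(i,s)$-pairs. An optimal $(c,s-1)$-pair is an optimal $(j,s)$-pair, so $U_j\subseteq L_{s-1}\ne A$.

Let $j<c$ and $a\in L_1$, and write $a^{-1}$ for the preimage under left multiplication by $a$. Then
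\[
(U_j\cap a^{-1}U_{j+1},\ Z_j\cap a^{-1}Z_{j+1})\quad\text{and}\quad (U_{j+1}+aU_j,\ Z_{j+1}+aZ_j)
\]
are a $(j,s)$-pair and a $(j+1,s)$-pair. Their widths add up to $2h$, so both are optimal. The minimality of $(U_j,Z_j)$ now gives
\[
L_1U_j\subseteq U_{j+1},\qquad L_1Z_j\subseteq Z_{j+1}.
\]

Let $q$ be large and $\xi$ generic. Let $\pi\colon A^q\to A^q/L_s^qG$ be the projection, and put $H=\pi(L_i^q)$. By Lemma \ref{rank}(b), $\pi$ identifies each $Z_j^q/U_j^qG$ with $H$. By the snake lemma, $G$ maps $(U_{j+1}/U_j)^q$ isomorphically onto $(Z_{j+1}/Z_j)^q$. So the pairs $(U_j,Z_j)$ and $(U_{j+1},Z_{j+1})$ form a step of width $h$. Denote its determinant by $\Delta_q^{(j)}$.

\emph{Step 2: the relations of $R$.} For each of these steps, the generic module $N_\xi$ is $H$, with the action $x_\alpha\cdot\pi(y)=\pi(x_\alpha y)$ for $y\in L_i^q$. This formula remains true for $y\in L_i^q+L_{s-1}^qG$, because $x_\alpha L_{s-1}^qG\subseteq L_s^qG$. By \eqref{rect} and Lemma \ref{rank}(a), the space $L_i^q+L_{s-1}^qG$ contains $L_c^q$. Induction on the length of a word now gives
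\[
g\cdot\pi(y)=\pi(gy)\qquad(y\in L_i^q,\ g\in F,\ \deg g\le c-i+1).
\]
The generators of $I$ have degree at most $r\le c-i+1$ and vanish in $A$, so they annihilate $H$. Thus all $c-i$ steps are $R$-steps.

Put $\overline U=U_c/U_i$ and $\overline Z=Z_c/Z_i$, and fix a large prime $q$. In suitable bases, the determinant of $G\colon\overline U^q\to\overline Z^q$ is $\Delta=\prod_j\Delta_q^{(j)}$. By Corollary \ref{divides} it is divisible by $f_q^{\,c-i}$, and so its degree in the entries of $\xi_0$ satisfies
\begin{equation}\label{lower}
\deg_{\xi_0}\Delta\ge qn(c-i).
\end{equation}

\emph{Step 3: an upper bound for the degree.} Give $\overline U$ and $\overline Z$ the filtrations induced by $(L_d)_d$, and choose adapted bases, of degrees $u_1,\dots,u_\kappa$ and $z_1,\dots,z_\kappa$. Put
\[
\varepsilon=\sum_{a=1}^\kappa(1+u_a-z_a).
\]
In the matrix of $G$, give the weight $1+u-z$ to an entry that leads from degree $u$ to degree $z$. Nonzero entries have weight at least $0$. Entries that involve $\xi_0$ have weight at least $1$, since $x_0=1$ preserves the filtration. In each term of the determinant the weights add up to $q\varepsilon$. Hence
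\begin{equation}\label{upper}
\deg_{\xi_0}\Delta\le q\varepsilon .
\end{equation}

\emph{Step 4: comparison with the bars.} A subquotient $Y$ of $A^q$ inherits two filtrations, from $(L_d^q)_d$ and from $(L_d^qG^{-1})_d$. Let $\sigma_1(Y)$ and $\sigma_2(Y)$ be the sums of the degrees in bases adapted to them, and put
\[
\varepsilon(Y)=\dim Y+\sigma_1(Y)-\sigma_2(Y).
\]
This quantity is additive along chains of subspaces. It is nonnegative, because $L_d^q\subseteq L_{d+1}^qG^{-1}$.

Let $X=L_i^qG^{-1}$. It is spanned by a subset of the basis $\mathcal B$ of \S\ref{bars}, so $\varepsilon(A^q/X)$ is $q$ times the total length of the bars starting after $i$. By Lemma \ref{rank}(b),
\[
Y:=(U_c^q+X)/(U_i^q+X)=Z_c^qG^{-1}/Z_i^qG^{-1},\qquad X\cap L_s^q\subseteq U_i^q .
\]
The second description of $Y$ shows that $\sigma_2(Y)=q\sum z_a$, and that the natural surjection $\overline U^q\to Y$ is bijective. For $d\le s-1$ we have $(U_c^q+X)\cap L_d^q\subseteq U_c^q$, because $U_c\subseteq L_{s-1}$ and $X\cap L_{s-1}^q\subseteq U_i^q$. So this bijection identifies the filtration of $\overline U^q$ with the first filtration of $Y$, and $\sigma_1(Y)=q\sum u_a$. Therefore
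\[
q\varepsilon=\varepsilon(Y)\le\varepsilon(A^q/X).
\]
Together with \eqref{lower} and \eqref{upper}, this proves the proposition.
\end{proof}

\subsection{Proof of the Main Theorem - I}\label{count}
We prove part (a). For $1\le t\le\ell+1$, let $\nu(t)$ be the number of bars of length at least $t$, and put $\tau(t)=\lceil(\ell+2-t)/2\rceil$. We will use the identity
\begin{equation}\label{sum}
\sum_{j=1}^k\lceil j/2\rceil=\fl{(k+1)^2/4}
\end{equation}
several times. With Lemma \ref{barprop}(a), it gives
\[
\sum_t\nu(t)=n^2,\qquad \sum_t\tau(t)=\fl{(\ell+2)^2/4}.
\]

Call $T\in[1,\ell+1]$ \emph{balanced} if
\[
\nu(T)\ge\tau(T)\qquad\text{and}\qquad\sum_{t\ge T}\nu(t)\ge\sum_{t\ge T}\tau(t).
\]
By Lemma \ref{barprop}(b), $\ell+1$ is balanced. Let $T$ be the least balanced integer. If $T=1$, we are done. Otherwise put $t_1=T-1$. Then $\nu(t_1)<\tau(t_1)$, and so
\[
\tau(T)\le\nu(T)\le\nu(t_1)<\tau(t_1)\le\tau(T)+1 .
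\]
Hence $p:=\nu(t_1)$ equals $\tau(T)$, and
\begin{equation}\label{p}
\ell+1-t_1=2p,\qquad \tau(t_1+1-j)=p+\lceil j/2\rceil\quad(1\le j\le t_1).
\end{equation}
Moreover $n^2\ge\sum_{t\ge T}\tau(t)=p(p+1)$, so $p<n$.

Call a bar \emph{long} if its length is at least $t_1$, and \emph{short} otherwise. There are $p$ long bars, and $[0,\ell]$ is one of them. Let $i$ be the last point at which a long bar starts. By Lemma \ref{barprop}(c), a long bar starts at each of $0,\dots,i$, so $i\le p-1$. Let $s\le\ell$ be the largest integer at which no long bar ends. Then $s\ge\ell-p$, and \eqref{p} gives
\begin{equation}\label{si}
s-i\ge t_1 .
\end{equation}
Let $t_0<t_1$ be the greatest length of a bar ending at $s$, or $0$ if there is none. Put
\[
e=t_1-t_0\ge1,\qquad c=s-t_0 .
\]
By \eqref{si}, $c-i\ge e$. If $t_0\ge1$, then $[c+1,s]$ is a bar. By Lemma \ref{barprop}(c), a bar of length at least $t_0$ then starts at each point of $[i+1,c+1]$, and these bars are short. Thus
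\begin{equation}\label{extra}
\nu(t)\ge p+e+1\qquad(1\le t\le t_0).
\end{equation}

We claim that
\begin{equation}\label{t0}
t_0\le e .
\end{equation}
If not, put $T'=t_0-e\ge1$. The interval $[T',t_1]$ has $2e+1$ elements, and \eqref{extra} applies to $e+1$ of them. By \eqref{p} and \eqref{sum},
\[
\sum_{t=T'}^{t_1}\nu(t)\ge(2e+1)p+(e+1)^2=\sum_{t=T'}^{t_1}\tau(t),\qquad \nu(T')\ge p+e+1=\tau(T').
\]
So $T'$ is balanced, contrary to the choice of $T$. This proves \eqref{t0}.

Let $\Sigma$ be the total length of the short bars. Then
\[
\sum_{t\le t_1}\nu(t)=pt_1+\Sigma,\qquad \sum_{t\le t_1}\tau(t)=pt_1+\fl{(t_1+1)^2/4}.
\]
Since $T$ is balanced, it follows that
\begin{equation}\label{deficit}
\fl{(\ell+2)^2/4}-n^2\ \le\ \fl{(t_1+1)^2/4}-\Sigma .
\end{equation}
There are two cases.

\emph{Case 1: $e+1\le r-1$.} By \eqref{extra}, $\Sigma\ge t_0(e+1)$. As $t_1+1=t_0+(e+1)$, the right hand side of \eqref{deficit} is at most
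\[
\fl{(e+1-t_0)^2/4}\le\fl{(r-1)^2/4},
\]
where we used \eqref{t0}.

\emph{Case 2: $e+1\ge r$.} We check that $(i,c,s)$ is a gap. By the definition of $t_0$, no bar starting at or before $c$ ends at $s$. Put $d_j=j+\lambda_j-1$. Since $\lambda_{i+1}<t_1$, \eqref{si} gives $d_{i+1}<s$. By Lemma \ref{barprop}(c), $d_{j+1}\le d_j+1$. Also $d_j\ne s$ for $j\le c$. Hence $d_j<s$ for all $j\in[i+1,c]$, which is the remaining condition.

We have $c-i+1\ge e+1\ge r$. The bars counted by $\rho(i,s)$ are long by \eqref{si}, so $\rho(i,s)\le p<n$. All bars starting after $i$ are short. Proposition \ref{gap} therefore gives $\Sigma\ge ne$. Since there is a long bar, $\Sigma<n^2$, and so $e+1\le n$. By \eqref{t0}, $t_1\le2e$, and hence
\[
\fl{(t_1+1)^2/4}\le e(e+1)\le ne\le\Sigma .
\]
So in this case the right hand side of \eqref{deficit} is at most $0$. This proves part (a). \qed

\subsection{Proof of the Main Theorem - II}
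If $\ell\ge2n-1$, then $\fl{(\ell+2)^2/4}\ge n^2+n$, and part (a) gives $n\le\fl{(r-1)^2/4}$. In general, part (a) gives
\[
(\ell+2)^2\le4n^2+(r-1)^2+1\le(2n+r-1)^2 .
\]
This proves part (b).

If $r\le12$, then $\fl{(r-1)^2/4}\le30$, so part (b) covers $n\ge31$. For $n\le33$, the bound \eqref{paz} holds for every generating set of $M_n(\KK)$ by \cite[Theorem 1.1]{VGSA}. This proves part (c). \qed

\begin{proof}[Proof of Corollary \ref{counter}]
Let $r=\lfloor2\sqrt n\rfloor$, so that $(r-1)^2/4<n$. The space $\KK^n$ is an irreducible module over the algebra defined by the relations of degree at most $r$. By part (b), this algebra does not satisfy (H).
\end{proof}

\subsection{Supplementary remarks}\label{supp}
(a) \textbf{Change of generators:} Hypothesis (H) does not depend on the generators, and a finitely presented algebra is finitely presented on each of its finite generating sets. Part (b) therefore applies to every finite generating set, with a threshold that depends on the set.

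(b) \textbf{The remaining case:} Hypothesis (H) enters only in Step 4 of Proposition \ref{bounded}. Without it, the generic modules $N_\xi$ of a step might have composition factors whose dimensions grow with $q$. Paz's conjecture in general would follow if the conclusion of Corollary \ref{divides} were known for every step with $h<n$, $1\in Z$ and $U\neq A$. Indeed, the argument of Case 2 in \S\ref{count} would then apply for every $e$. We do not know whether this is true.

\section{Azumaya loci and discriminant ideals}\label{disc}

\subsection{Statement of the theorem}
Let $B$ be a prime affine $\KK$-algebra of PI degree $n$, which is a finite module over its center $Z(B)$ and coincides with its trace ring. Let $\Az(B)$ be its Azumaya locus, and let $\tr\colon B\to Z(B)$ be the reduced trace. By \cite[Main Theorem (a), (b)]{BY}, the determinants
\begin{equation}\label{gram}
\det\,[\tr(y_iy_j)]_{i,j=1}^{n^2},\qquad y_1,\dots,y_{n^2}\in B,
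\end{equation}
have $\maxspec Z(B)\setminus\Az(B)$ as their common zero set. Fix a finite set of generators of $B$. Let $D^{\le k}(B)$ be the ideal of $Z(B)$ generated by the finitely many determinants \eqref{gram} in which every $y_i$ is a word of length at most $k$.

\begin{theorem}\label{azumaya}
Suppose that $B$, with its generators, is a factor of an algebra $R$ as in the Main Theorem, and that $r\le12$ or $n>\fl{(r-1)^2/4}$. Then
\[
\VV\big(D^{\le 2n-2}(B)\big)=\maxspec Z(B)\setminus\Az(B).
\]
\end{theorem}

Since $B$ is noetherian, one may take $R=B$ whenever the relations of $B$ have small enough degree. Allowing factor algebras covers central reductions as well, whose additional relations may have large degree.

\subsection{Proof}
The right hand side is contained in the left by the result of \cite{BY} just quoted. Conversely, let $\mm\in\Az(B)$. Then $B/\mm B\cong M_n(\KK)$, and $\tr$ induces the matrix trace. By the Main Theorem, $B/\mm B$ has a basis $y_1,\dots,y_{n^2}$ consisting of words of length at most $2n-2$. The trace form of $M_n(\KK)$ is nondegenerate, so the determinant \eqref{gram} of this basis does not lie in $\mm$. \qed

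\section{Sharpness for PI quantized Weyl algebras}\label{weyl}
Let $\epsilon\in\KK$ be a root of unity of order $n\ge2$, and let
\[
B=\KK\langle x,y\rangle/(xy-\epsilon yx-1).
\]
This is a noetherian domain with $r=2$. Its center is $\KK[x^n,y^n]$, over which it is free of rank $n^2$; see \cite[Sect.~6]{BY}. So it has PI degree $n$ and satisfies the hypotheses of Theorem \ref{azumaya}.

\begin{proposition}
Every $n$-dimensional irreducible $B$-module $V$ has $\ell(V)=2n-2$, and $D^{\le 2n-3}(B)=0$.
\end{proposition}

\begin{proof}
The words of length at most $k$ span the same space as the monomials $y^ix^j$ with $i+j\le k$. The elements $x^n$ and $y^n$ act on $V$ by scalars. So the $n^2$ monomials with $0\le i,j<n$ span $\End_\KK(V)$ and form a basis of it, and $L_k$ is spanned by those with $i+j\le k$. The largest degree that occurs is $2n-2$, which proves the first assertion. In particular $\dim L_{2n-3}<n^2$, so the generators of $D^{\le2n-3}(B)$ vanish on the dense set $\Az(B)$. Hence they are zero.
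\end{proof}

Thus $2n-2$ cannot be lowered in parts (b) and (c) of the Main Theorem, or in Theorem \ref{azumaya}.

\end{document}
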